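\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Diffp}{\mathrm{Diff}_\partial}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ps}{\mathsf{ps}}
\newcommand{\wat}{\mathsf{Wat}}
\newcommand{\bg}{\mathsf{bg}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\title{Watanabe's classes from graspers of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

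\begin{abstract}
Kosanovi\'c showed that Watanabe's theta classes in the mapping class group of a 4-manifold $M$ are parameterised surgeries on degree one graspers, and are barbell diffeomorphisms. We extend this to all trivalent graphs and prove the converse. For every oriented $M$ and every $k\geq1$, Watanabe's classes of graphs with $2k$ vertices, parameterised surgeries on graspers of degree $k$, and barbells with $k+1$ unlinked cuffs generate the same subgroup of $\pi_{k-1}\Diffp(M)$. The identifications are explicit and hold over the integers, as do the antisymmetry and IHX relations among Watanabe's classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Diffp(M)$ be the group of diffeomorphisms of a smooth 4-manifold $M$ that fix a neighbourhood of the boundary. Several geometric constructions of classes in its homotopy groups have appeared in the last few years.

Watanabe~\cite{Wat18} associates to a trivalent graph $\Gamma\subset M$ with $2k$ vertices a class $\wat(\Gamma)\in\pi_{k-1}\Diffp(M)$, by performing clasper surgery~\cite{Hab} in families. For $M=D^4$ many of these have infinite order. Budney and Gabai~\cite{BG} associate a mapping class to every \emph{barbell}, a pair of framed 2-spheres, the \emph{cuffs}, joined by an arc. Kosanovi\'c~\cite{Kos23} builds $k$-parameter families of embedded circles from \emph{graspers of degree $k$}.

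Families of circles give diffeomorphisms. Surgery on an unknotted 2-sphere $S\subset M$ produces $M\#S^1\times S^3$ with a framed circle $\nu c$, whose homotopy class we call $t$. Surgery on a family of framed circles based at $\nu c$ is an $M$-bundle, and this defines \emph{parameterised surgery}
\[
\ps\colon\pi_k(\Emb(\nu S^1,M\#S^1\times S^3);\nu c)\longrightarrow\pi_kB\Diffp(M)=\pi_{k-1}\Diffp(M).
\]

For $k=1$ the three constructions were compared by Kosanovi\'c~\cite{Kos24}. Her main theorem says that for $g_1,g_2\in\pi_1M$ and $h=g_1g_2^{-1}tg_2$,
\begin{equation}\label{eq:Kos}
\wat(\Theta_{g_1,g_2})=\ps\circ\rr_1(h+h^{-1}),
\end{equation}
and that this class is a barbell diffeomorphism with unknotted cuffs. Here $\Theta_{g_1,g_2}$ is an embedded theta graph and $\rr_1$ denotes degree one graspers. For $M=S^4$ see also Gay~\cite{Gay} and Gay--Hartman~\cite{GH}.

For general $k$, Botvinnik and Watanabe~\cite{BW23} showed that Watanabe's bundles are bordant to surgeries on families of Hopf links in which only the circle moves. The relation of these families to graspers is left open in \cite[Sec.~5.2]{Kos24}. This paper determines it, for all graphs and all oriented 4-manifolds.

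\subsection{General 4-manifolds}
Let $\Lie(k)$ be the multilinear part of the free graded Lie ring on generators $x_1,\dots,x_k$ of degree one. A Lie monomial $w$ is a trivalent tree with leaves $0,\dots,k$, rooted at $0$. We use it in three ways.

A grasper of degree $k$ is a 4-ball that meets $c$ near points $p_0<\dots<p_k$. It has group elements $h_1,\dots,h_k\in\pi_1M*\langle t\rangle$. In the family $\rr_k(w;h_1,\dots,h_k)$ the piece of $c$ near $p_0$ sweeps out the Whitehead product of shape $w$ of the meridians at $p_1,\dots,p_k$; see Section~\ref{sec:graspers}.

A \emph{barbell $\B$ with $k+1$ cuffs} consists of disjoint framed 2-spheres $A_0,\dots,A_k$ joined by arms to a common centre. It gives a class $\bg(\B,w)\in\pi_{k-1}\Diffp(M)$, which for $k=1$ is the diffeomorphism of Budney and Gabai; see Section~\ref{sec:blocks}.

The \emph{wheel} $\Gamma_w$ is the trivalent graph obtained by attaching the leaves of $w$ to consecutive points $v_0,\dots,v_k$ of a circle. For $a,b_1,\dots,b_k\in\pi_1M$ we map it to $M$ as follows. The arc $v_0v_1\cdots v_k$ goes to the basepoint, the other arc from $v_0$ to $v_k$ goes to $a$, and the path in $w$ from $v_0$ to $v_j$ goes to $b_j$. Call the result $\Gamma_w(a;b_1,\dots,b_k)$. For $k=1$ it is a theta graph.

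\begin{mainthm}[Section~\ref{sec:ps}]\label{thm:A}
Let $M$ be an oriented smooth 4-manifold and $k\geq1$.
\begin{enumerate}
\item For every Lie monomial $w$ and all $a,b_1,\dots,b_k\in\pi_1M$ we have
\[
\pm\wat\big(\Gamma_w(a;b_1,\dots,b_k)\big)=\ps\circ\rr_k(w;atb_1,\dots,atb_k)=\bg(\B,w)
\]
in $\pi_{k-1}\Diffp(M)$. Here the cuffs of $\B$ form an unlink with meridians $y_0,\dots,y_k$, and the path along the arms from $A_0$ to $A_j$ spells $ay_k\cdots y_0b_j$. For $k\geq2$ this class is also represented by a $(k-1)$-parameter family of Budney--Gabai barbell diffeomorphisms with two fixed, unlinked cuffs.
\item The following sets generate the same subgroup of $\pi_{k-1}\Diffp(M)$:
\begin{enumerate}
\item the classes in \textup{(1)};
\item the classes $\wat(\Gamma)$ of all connected trivalent graphs $\Gamma\subset M$ with $2k$ vertices;
\item the parameterised surgeries on all grasper families of degree $k$;
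\item the classes of all barbells whose $k+1$ cuffs form an unlink;
\item the classes of all barbells whose $k+1$ cuffs form a ribbon link.
\end{enumerate}
\end{enumerate}
\end{mainthm}

To pass from wheels to all graphs we need relations among Watanabe's classes. An \emph{orientation} of a trivalent graph $\Gamma$ consists of a cyclic order at each vertex and an orientation of $H_1(\Gamma;\R)$. Loops and multiple edges are allowed. Let $\A_k(M)$ be the abelian group generated by oriented connected trivalent graphs with $2k$ vertices and a homotopy class of maps to $M$, with the following relations. Reversing one cyclic order, or the orientation of $H_1$, changes the sign. The three resolutions of a 4-valent vertex satisfy the IHX relation. This is the sign convention of the even graph complex; see~\cite{CV}.

\begin{mainthm}[Section~\ref{sec:hom}]\label{thm:B}
For every oriented smooth 4-manifold $M$ and $k\geq1$, Watanabe's construction is independent of the directions chosen on the edges, and defines a homomorphism
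\[
\wat\colon\A_k(M)\longrightarrow\pi_{k-1}\Diffp(M).
\]
\end{mainthm}

The proofs have four steps.
\begin{itemize}
\item (Section~\ref{sec:brunnian}) A Brunnian $k$-parameter family of string links with $k+1$ strands is determined by one longitude. The longitude has a \emph{leading term}, which is a combination of trees.
\item (Proposition~\ref{prop:rose}) For a graph with one vertex, surgery on such a family depends only on the leading term.
\item (Lemma~\ref{lem:contract}) Contracting an edge of a graph preserves the surgery and grafts the leading terms.
\item (Lemma~\ref{lem:wheels}, Proposition~\ref{prop:formula}) Wheels generate $\A_k(M)$, and each wheel is a single grasper.
\end{itemize}
Splitting leaves and cancelling edges are ideas from clasper calculus~\cite{Hab}, used in families in \cite{BW23,Kos24}. For the algebra of barbells with two cuffs see \cite{BG,Liu}, and for Whitehead products in spaces of string links see~\cite{KKV}. Brunnian string links were placed at vertices of higher valence by Botvinnik and Watanabe~\cite{BW26}, who use them to construct a chain map out of the graph complex. We do not determine the kernel of $\wat$.

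\subsection{The 4-sphere}
The wheel of $[x_1,x_2]$ is the complete graph $K_4$, whose class Watanabe showed to have infinite order.

\begin{maincor}[Section~\ref{sec:S4}]\label{cor:C}
The class $\wat(K_4)\in\pi_1\mathrm{Diff}(S^4)$ equals $\pm\ps\circ\rr_2([x_1,x_2];t,t)$, and is represented by a loop of barbell diffeomorphisms. In $\pi_0\mathrm{Diff}(S^4)$, a barbell diffeomorphism whose two cuffs form a ribbon link is either trivial or equal to $\wat(\Theta)$.
\end{maincor}

\subsection*{Conventions}
The manifold $M$ is compact, connected and oriented. An \emph{unlink} is a collection of 2-spheres bounding disjoint embedded 3-balls. Paths are composed from left to right. As a parameter space, $S^0$ means a single point.

For a 3-manifold $Y$, stacking makes $B\Diffp([0,1]\times Y)$ an H-space. The sums below are formed in submanifolds of this kind, or are sums of classes with disjoint supports. We therefore use additive notation also for $k=1$.

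For a finite set $J$, let $\Z^J$ have basis $\theta_j$, and let $\widetilde\Z^J$ be the subgroup of vectors with coordinate sum zero. We write $\det$ for the top exterior power.

\section{Knotted families from Brunnian string links}\label{sec:brunnian}

In Section~\ref{sec:long} we classify the families that serve as local models for all three constructions. In Section~\ref{sec:lead} we extract trees from them. The following standard fact will be used throughout.

\begin{lem}\label{lem:H}
Let $B$ be a connected H-space and $\Pi$ a product of spheres of total dimension $k\geq1$. The degree one map $\Pi\to S^k$ induces an injection from $\pi_kB$ to the set of free homotopy classes of maps $\Pi\to B$.
\end{lem}
\begin{proof}
Free and based homotopy classes of maps into $B$ agree, and the top cell of $\Pi$ splits off after one suspension. Apply the Puppe sequence.
\end{proof}

\subsection{Longitudes}\label{sec:long}
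Fix finite sets $O\neq\emptyset$ and $I$. Let $H\subset\R^3$ be a standard handlebody with handles indexed by $I$, so that $F=\pi_1H$ is free on generators $y_i$. Choose disjoint small balls $\delta_j$, $j\in O$, in its 0-handle. The sets $[0,1]\times\delta_j$ are the \emph{strands} of $W=[0,1]\times H$.

Let $\E=\E(O,I)$ be the space of embeddings of the union of the strands in $W$ which are the inclusion near the ends and otherwise miss $\partial W$. These are framed string links, and stacking makes $\E$ an H-space.

For a \emph{root} $r\in O$ let $\E_r\subset\E$ be the subspace in which only strand $r$ moves. Put $P_r=H\smallsetminus\bigcup_{j\neq r}\delta_j$. There are maps
\[
\Omega P_r\longrightarrow\E_r\xrightarrow{\ \ell_r\ }\Omega P_r
\]
whose composite is homotopic to the identity. The first takes a loop to its \emph{graph}, framed by the constant frame of $\R^3$. The second, the \emph{longitude}, projects the core of strand $r$ to $P_r$.

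The space $P_r$ is homotopy equivalent to a wedge of circles and the spheres $\partial\delta_j$. Let $x_j\in\pi_1\Omega P_r$ be the class of $\partial\delta_j$. Then
\[
H_*(\Omega P_r)=\Z\langle y_i^{\pm1},x_j\rangle
\]
is a Hopf algebra, with $y_i$ grouplike and $x_j$ primitive. Samelson products become graded commutators in it. We write $U\cdot x$ for the adjoint action and $\chi$ for the antipode.

\begin{defn}
For $|O|=n+1\geq2$, let $\Br(O,I)\subset\pi_n\E$ be the group of \emph{Brunnian} classes, those which vanish when any one strand is deleted. For $|O|=1$, let $\Br(O,I)\cong F$ be the set of classes of graphs in $\pi_0\E$.
\end{defn}

\begin{lem}\label{lem:long}
Let $|O|=n+1\geq2$. Then $\Br(O,I)\subset\pi_n\E_r\subset\pi_n\E$, and $\ell_r$ maps $\Br(O,I)$ isomorphically onto the subgroup
\[
\bigoplus_{g\in F^n}\{w(g_1\cdot x_1,\dots,g_n\cdot x_n):w\in\Lie(n)\}\ \subset\ \pi_n\Omega P_r,
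\]
where $O\smallsetminus r=\{1,\dots,n\}$. This subgroup injects into $H_n(\Omega P_r)$. Every Brunnian class is the graph of its longitude.
\end{lem}
\begin{proof}
We may place the $\delta_j$ close to $\partial H$. Deleting strand $r$ is a fibration with fibre $\E_r$. It has a section up to homotopy, which compresses the other strands away from strand $r$. The same holds for every sublink containing $r$.

For $J\subseteq O\smallsetminus r$, let $\E^J$ be the space of embeddings of strand $r$ that avoid the straight strands in $J$, and let $P^J=H\smallsetminus\bigcup_{j\in J}\delta_j$. By the preceding paragraph, $\Br(O,I)$ is the intersection of the kernels of $\pi_n\E_r\to\pi_n\E^J$ over proper subsets $J$. The compressions away from different strands have disjoint supports, and they split the $n$-cubes $J\mapsto\E^J$ and $J\mapsto\Omega P^J$. So in both cubes the intersection of the kernels is $\pi_n$ of the total homotopy fibre.

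We now use a theorem of Goodwillie and Klein \cite[Thm.~E]{GK}. In a $d$-manifold with $d\geq4$, consider embeddings of a manifold of handle dimension $p$ that avoid subcollections of $n$ disjoint submanifolds of handle dimensions $q_j$. The map from this cube to the corresponding cube of mapping spaces is $\big(d-2p-1+\sum_j(d-q_j-2)\big)$-cartesian. For $d=4$ and $p=q_j=1$ the number is $n+1$. Hence $\ell_r$ is an isomorphism on $\pi_n$ of the total fibres.

The universal cover of $P_r$ is a wedge of 2-spheres $g\cdot x_j$, up to homotopy. By the Hilton--Milnor theorem, the intersection of the kernels in $\pi_n\Omega P_r$ comes from basic products involving every index $j$. In this degree only those of length $n$ contribute. They span the displayed group and are linearly independent in homology. Finally, the graph of an element of that group is Brunnian and has that element as its longitude.
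\end{proof}

By the Jacobi identity, for any $s\neq r$ a longitude can be written as $U\cdot x_s$, where $U$ is a polynomial in the $y_i^{\pm1}$ and the $x_j$ with $j\neq r,s$, linear in each of these $x_j$.

\begin{lem}\label{lem:root}
If $u\in\Br(O,I)$ has $\ell_r(u)=U\cdot x_s$, then $\ell_s(u)=-\chi(U)\cdot x_r$.
\end{lem}
\begin{proof}
Both graph maps factor through the loop space of the configuration space of $O$ in $H$. For a letter $\alpha$, write $\alpha^{(r)}$ for the class there in which the point $r$ traverses $\alpha$, and put $x=x_s^{(r)}$. We use the standard relations in configuration spaces.

The antipodal map of $S^2$ has degree $-1$, so $x=-x_r^{(s)}$. Moving $r$ and $s$ together commutes with $x$, which gives
\[
[x_j^{(r)}+x_j^{(s)},x]=0,\qquad y_i^{(r)}y_i^{(s)}\cdot x=x.
\]
In both cases $\alpha^{(r)}\cdot x=\chi(\alpha)^{(s)}\cdot x$. Moreover $\alpha^{(r)}$ and $\beta^{(s)}$ commute in the graded sense unless $\alpha=\beta=x_j$, since they are independent motions. Transferring the letters of a monomial from $r$ to $s$ one at a time gives $U^{(r)}\cdot x=\chi(U)^{(s)}\cdot x$.
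\end{proof}

\subsection{The leading term}\label{sec:lead}
Call $u\in\Br(O,I)$ \emph{reduced} if $\ell_r(u)$ becomes trivial when any one $y_i$ is set to $1$. By Lemma~\ref{lem:root} this does not depend on $r$.

Apply the Magnus expansion $y_i\mapsto1+\xi_i$ to $\ell_r(u)$, and let $\mu_r(u)$ be the part of degree exactly one in every $\xi_i$. Modulo monomials with a repeated $\xi_i$ we have
\begin{equation}\label{eq:magnus}
y_i^{\pm1}\cdot x=x\pm[\xi_i,x].
\end{equation}
So $\mu_r(u)$ is a multilinear Lie element if $|O|\geq2$. If $u$ is reduced, every nonconstant monomial of the expansion contains every $\xi_i$. For $|O|=1$ we only use reduced classes. Then $\mu_r(u)$ is the term of lowest possible degree in the Magnus expansion of a group element, so it is again a Lie element.

Let $\T(J)$ be the group generated by trivalent trees with cyclically ordered vertices and leaves labelled bijectively by $J$, modulo antisymmetry and IHX. Reading a tree from the leaf $r$ identifies $\T(J)$ with the multilinear part of the ungraded free Lie ring on letters $z_j$, $j\in J\smallsetminus r$. Substitute
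\[
x_j=(\theta_j-\theta_r)z_j\quad(j\in O\smallsetminus r),\qquad\xi_i=z_i\quad(i\in I),
\]
where the $\theta$'s anticommute with each other and commute with the $z$'s. This turns $\mu_r(u)$ into the \emph{leading term}
\[
\mu(u)\in\det\widetilde\Z^O\otimes\T(O\sqcup I).
\]

\begin{lem}\label{lem:mu}
The leading term does not depend on the root.
\end{lem}
\begin{proof}
Write $\ell_r(u)=U\cdot x_s$. After substitution, let the multilinear part of $U$ be $\prod_{j\neq r,s}(\theta_j-\theta_r)\,\overline U$, with $\overline U$ a polynomial in the $z$'s. By Lemma~\ref{lem:root} and \eqref{eq:magnus}, the roots $r$ and $s$ give respectively
\[
\prod_j(\theta_j-\theta_r)\,(\theta_s-\theta_r)\otimes\overline U\cdot z_s,\qquad
-\prod_j(\theta_j-\theta_s)\,(\theta_r-\theta_s)\otimes\chi(\overline U)\cdot z_r.
\]
The first factors agree. A monomial of $\overline U$ of length $m$ describes a path from $r$ to $s$ with $m$ leaves attached. Reading it from $s$ reverses the order of these leaves and introduces the sign $(-1)^m$, which is the effect of $\chi$.
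\end{proof}

\section{Barbells with many cuffs}\label{sec:barbells}

We now implant the local models in $M$, and show that the resulting classes are additive in each cuff.

\subsection{Definition of a barbell class}\label{sec:blocks}
Let $N\subset W$ be the exterior of the strands. A \emph{block} of type $(O,I)$ is an orientation-preserving embedding of $N$ in the interior of $M$. Its \emph{cuffs} are the oriented spheres $\{\frac12\}\times\partial\delta_j$, which we do not distinguish from their push-offs.

The exterior of every element of $\E$ has boundary $\partial N$. A family $K\to\E$ therefore gives a bundle over $K$, obtained by removing the block and gluing in the exteriors. For $|O|=k+1\geq2$ this defines a homomorphism
\[
\Br(O,I)\longrightarrow\pi_{k-1}\Diffp(M),\qquad u\longmapsto\langle u\rangle.
\]
Equivalently, surger $M$ along the cuffs, obtaining a manifold with a framed link $L$ of circles. The block extends to an embedding of $W$, the \emph{filled block}, which meets $\nu L$ exactly in the strands. The family moves $L$ inside $W$, and our bundle is the fibrewise surgery on it.

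\begin{defn}
A \emph{barbell with $k+1$ cuffs} is a block $\B$ of type $(\{0,\dots,k\},\emptyset)$. For $w\in\Lie(k)$ put $\bg(\B,w)=\langle u\rangle$, where $\ell_0(u)=w$.
\end{defn}

A barbell is a thickening of its \emph{spine}, which consists of the cuffs and of arms joining them to a centre. For $k=1$ and $w=x_1$, one arc circles the other once, which is the construction of~\cite{BG}.

\begin{lem}\label{lem:spine}
The class $\bg(\B,w)$ depends only on the oriented cuffs and on the homotopy class of the union of the arms in their complement. During the homotopy the centre may move, and the end of an arm may move on the boundary of a tubular neighbourhood of its cuff.
\end{lem}
\begin{proof}
We show that these data determine $\B$ up to isotopy. The manifold $N$ is a 4-ball joined by 1-handles to copies of $S^2\times D^2$. The embedding of each copy is determined by its oriented core, because $\mathrm{Diff}^+(S^2)$ is connected and $[S^2,SO(2)]=0$. The group $SO(3)\times SO(2)$ moves the attaching point along any path in $S^2\times\partial D^2$, and homotopic graphs in a 4-manifold are isotopic. It remains to compare the two framings of an arm. They are interchanged by a full rotation of $S^2$ about the axis through the attaching point.
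\end{proof}

\subsection{Splitting a cuff}
A \emph{punctured ball} is a 3-ball with $m\geq0$ smaller open balls removed.

\begin{lem}\label{lem:split}
Suppose the cuff $A_j$ of $\B$ is the outer boundary of an embedded punctured ball $Q$, otherwise disjoint from the spine. Let $\B_i$ be obtained by replacing $A_j$ by the $i$th inner boundary sphere of $Q$ and extending the arm within $Q$. Orient the inner spheres so that their sum is homologous to $A_j$ in $Q$. Then
\[
\bg(\B,w)=\sum_{i=1}^m\bg(\B_i,w).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:spine} we may assume that the middle level of $N$ continues $Q$ across $A_j$. Then $N\cup([0,1]\times Q)$ is a block in which $\delta_j$ has been replaced by $m$ smaller balls inside it.

Choose a root $r\neq j$ and represent our class by the graph of its $r$th longitude. The same graph, viewed in the larger block, defines the same bundle. There $x_j$ is the sum of the classes of the $m$ inner spheres. The longitude is linear in $x_j$, so its graph is a sum of $m$ graphs. The $i$th of these is supported in $\B_i$ and gives $\bg(\B_i,w)$.
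\end{proof}

\subsection{Graphs with one vertex}\label{sec:roses}
Let $\Gamma\subset M$ be an embedded graph with directed edges. Let $O_v$ and $I_v$ be the sets of edges leaving and entering the vertex $v$, and assume $O_v\neq\emptyset$ for all $v$.

In a small 4-ball $B_e$ at the midpoint of each edge $e$, place a Hopf link. It consists of the boundary $A_e$ of an oriented 3-ball $D_e$, and a meridian $C_e$ of $A_e$ that crosses $D_e$ once, positively. Cut $e$, attach its first half to $A_e$, and attach its second half to $C_e$. The graph falls into one piece for each vertex. A regular neighbourhood of the piece at $v$ is a block $N_v$ of type $(O_v,I_v)$, whose cuffs are the $A_e$ and whose loops $y_e$ go round the $C_e$. We allow any parametrisation with these properties.

A \emph{rose} is a directed graph with one vertex.

\begin{prop}\label{prop:rose}
Let $R\subset M$ be a rose with $k+1\geq2$ edges. There is a unique homomorphism
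\[
\rho_R\colon\det\widetilde\Z^O\otimes\T(O\sqcup I)\longrightarrow\pi_{k-1}\Diffp(M)
\]
such that $\langle u\rangle=\rho_R(\mu(u))$ for all $u\in\Br(O,I)$. It depends only on the homotopy class of $R\to M$.
\end{prop}
\begin{proof}
We work in a regular neighbourhood of $R$ and number the edges $0,\dots,k$. By Lemma~\ref{lem:long} it suffices to consider classes $u$ with $\ell_0(u)=w(g_1\cdot x_1,\dots,g_k\cdot x_k)$.

Join $\delta_0$ to the other $\delta_j$ by disjoint arcs in $H$ representing the $g_j$, and thicken the result to a 3-ball. The longitude is supported in this ball. Hence $\langle u\rangle=\bg(\B_g,w)$, where $\B_g$ has cuffs $A_0,\dots,A_k$, and its $j$th arm follows the word $g_j$ before going to $A_j$. Write $\beta(g)$ for this class.

Fix $e$. The arms cross $D_e$ once for each letter $y_e^{\pm1}$ in the tuple of words $g$. Remove a small ball from $D_e$ around each crossing and apply Lemma~\ref{lem:split}. In the summand belonging to one crossing, the other passages round $C_e$ do not link the new cuff. They can be removed by a homotopy in $B_e$, after which the new cuff expands back to $A_e$. Thus
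\begin{equation}\label{eq:linear}
\beta(g)=\sum\beta(g'),
\end{equation}
where $g'$ runs over the tuples obtained by deleting all but one of the letters $y_e^{\pm1}$. The words need not be reduced, and the sum is zero if there is no such letter. Applying \eqref{eq:linear} to a tuple whose only such letters are an adjacent pair $y_ey_e^{-1}$ shows that inverting the remaining letter in $g'$ negates $\beta(g')$.

Let $\mathcal P$ be the set of $k$-tuples of words in which each $y_e$ occurs exactly once in total, with exponent $+1$. Using \eqref{eq:linear} for every $e$ gives
\[
\beta(g)=\sum_{p\in\mathcal P}c_p(g)\,\bg(\B_p,w),
\]
where $c_p(g)$ is the signed number of occurrences of $p$ as a tuple of subsequences of $g$. By \eqref{eq:magnus} the same coefficients appear in
\[
\mu_0(u)=\sum_{p\in\mathcal P}c_p(g)\,w(\xi_{p_1}\cdot x_1,\dots,\xi_{p_k}\cdot x_k),
\]
where $\xi_{p_j}$ is the word $p_j$ written in the letters $\xi_e$.

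By Lazard elimination \cite[Ch.~II, \S2.9]{Bou}, the elements $\xi_{e_1}\cdots\xi_{e_m}\cdot x_j$ freely generate, as a Lie ring, the ideal generated by the $x_j$. So the group of multilinear Lie elements is the direct sum over $p\in\mathcal P$ of the groups $\{w(\xi_{p_1}\cdot x_1,\dots,\xi_{p_k}\cdot x_k)\}\cong\Lie(k)$. Define $\rho_R$ on this summand by $w\mapsto\bg(\B_p,w)$. It has the required property. It is unique because $\mu$ is onto, and hence is independent of the numbering. The last claim follows from Lemma~\ref{lem:spine}.
\end{proof}

\begin{prop}\label{prop:unlink}
If the cuffs of $\B$ form an unlink, then $\bg(\B,w)$ is a sum of classes in the images of the maps $\rho_R$.
\end{prop}
\begin{proof}
Let the cuffs bound disjoint balls $D_j$, transverse to the arms. By Lemma~\ref{lem:split} we may assume that each $D_j$ is small and is crossed exactly once. Each arm is then homotopic, in the complement of the cuffs, to a product of lassos followed by an arc that misses the balls. Here a lasso goes along an arc missing the balls, round a meridian $C_j$, and back. There is one lasso for each $j$.

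The arcs, lassos and cuffs form the spine of the block of a rose $R$. By Lemma~\ref{lem:spine} we may take $\B$ to lie in this block, over a 3-ball in $H$ containing the $\delta_j$. So $\bg(\B,w)=\langle u\rangle$ for a Brunnian class $u$ of that block.
\end{proof}

\section{Watanabe's classes}\label{sec:W}

Section~\ref{sec:def} states Watanabe's construction for graphs of any valence. Section~\ref{sec:contract} reduces it to roses, and Section~\ref{sec:hom} proves Theorem~\ref{thm:B}.

\subsection{Definition of a graph surgery}\label{sec:def}
A \emph{labelled graph} is a connected directed graph $\Gamma\subset M$ with all valences at least three and all $O_v\neq\emptyset$, together with a reduced class $u_v\in\Br(O_v,I_v)$ at each vertex. Let $k+1$ be its first Betti number. Implanting each $u_v$ in the block $N_v$ gives a bundle over
\[
\Pi=\prod_vS^{|O_v|-1},\qquad\dim\Pi=k,
\]
which is a product outside a regular neighbourhood $\nu\Gamma$.

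At a trivalent vertex the group of leading terms is infinite cyclic. For $|O_v|=1,2,3$ it is generated by the leading terms of the reduced classes with longitudes
\begin{equation}\label{eq:labels}
[y,y'],\qquad y\cdot x-x,\qquad[x,x'],
\end{equation}
respectively.

Watanabe's construction (\cite{Wat18}, \cite[Sec.~2]{BW23}) is the case of trivalent graphs with only the first two kinds of vertices, so that $\Pi$ is a torus. Indeed, his handlebody at $v$ is the exterior of a trivial string link in $D^4$, with one 2-disc for each incoming edge and one arc for each outgoing edge. He replaces it by the exterior of a Borromean string link, or by a loop of such exteriors. The discs are standard and do not move, and their exterior is $W$. By the description in \cite[Sec.~3.3]{Kos24}, the arcs give the first two classes in \eqref{eq:labels}, up to inverses and conjugation. All we shall use is that his labels are reduced and that their leading terms are generators.

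\subsection{Contracting an edge}\label{sec:contract}

\begin{lem}\label{lem:contract}
Let $e$ be an edge of a labelled graph $\Gamma$ from $v$ to $v'\neq v$. Put $m=|O_v|-1$ and $n=|O_{v'}|-1$, and choose $r\in O_{v'}$. The new vertex of $\Gamma/e$ has a label $u$ such that the bundle of $\Gamma$ is pulled back from that of $\Gamma/e$ along $S^m\times S^n\to S^{m+n}$, relative to the complement of $\nu\Gamma$.

The leading term $\mu(u)$ is obtained from $\mu(u_v)$ and $\mu(u_{v'})$ by the bilinear operation
\[
(\lambda\otimes\tau,\ \lambda'\otimes\tau')\longmapsto(\lambda\wedge\lambda')|_{\theta_e=\theta_r}\otimes(\tau\cup_e\tau'),
\]
where $\tau\cup_e\tau'$ joins the two leaves labelled $e$.
\end{lem}
\begin{proof}
\emph{Step 1: a family in one block.}
Represent $u_v$ by the graph of $\ell_e(u_v)$ and $u_{v'}$ by the graph of $\ell_r(u_{v'})$. Let $X$ be obtained from $M$ by surgery on all cuffs at $v$ and $v'$ except $A_e$. It contains the filled block $W_{v'}$. It also contains a copy $W_v$ of the filled block at $v$, in which a thickening $[0,1]\times D_e$ plays the role of strand $e$. The handle $y_e$ of $W_{v'}$ follows $C_e$. So we may assume that
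\[
W_v\cap W_{v'}=[0,1]\times D'
\]
is a segment of that handle, for a smaller ball $D'\subset D_e$.

For $p\in S^m$ let $\phi_p\colon W_{v'}\hookrightarrow X$ agree with strand $e$ of $u_v(p)$ on this segment, and with the inclusion elsewhere. Replace $N_v$ by the exterior of $u_v(p)$, leaving $[0,1]\times D_e$ in place. This glues strand $e$ back into that exterior. The result is $W_v$ minus its other strands, with $W_{v'}$ now embedded by $\phi_p$.

Consequently, implanting both $u_v(p)$ and $u_{v'}(q)$ is surgery on the link $f(p,q)$ in which strand $r$ is $\phi_p\circ u_{v'}(q)$ and all other strands are straight. This link varies inside a regular neighbourhood of $W_v\cup B_e\cup W_{v'}$, which is a filled block for the new vertex, say of type $(O,I)$. We have obtained a map $f\colon S^m\times S^n\to\E(O,I)$.

\emph{Step 2: the family is Brunnian.}
First a remark on framings when $n=0$. The word $\ell_r(u_{v'})$ is reduced in at least two letters, so it is nullhomologous. Thus the framings of its graph and of the straight strand agree with respect to every spin structure on $W_{v'}$. This property is preserved by $\phi_p$. So each $f(p)$ is isotopic, as a framed link, to the graph of its longitude.

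If $m=0$, then $f$ is the image of $u_{v'}$ under a single embedding, and defines $u\in\Br(O,I)$.

Let $m\geq1$, and let $p_0$ and $q_0$ be the basepoints. The family $f(p_0,-)$ lies in $W_{v'}\cup B_e$, a filled block in which $y_e$ has been killed. There it is Brunnian with trivial longitude, because $u_{v'}$ is reduced. It is therefore nullhomotopic, by Lemma~\ref{lem:long} or by the remark on framings. If $n\geq1$, then $f(-,q_0)$ is constant. So in all cases $f$ is pulled back from a class $u\in\pi_{m+n}\E(O,I)$.

Deleting a strand of $v'$ makes $f$ nullhomotopic. Deleting a strand of $v$ makes $u_v$ nullhomotopic, so $f$ becomes homotopic to $f(p_0,-)$, which is nullhomotopic. By Lemma~\ref{lem:H}, $u$ is Brunnian.

\emph{Step 3: the leading term.}
The longitude of $f$ arises from $\ell_r(u_{v'})$ by replacing each passage over $y_e$ by the loop $\ell_e(u_v)(p)$. If $m=0$, the effect on homology is the substitution $y_e\mapsto\ell_e(u_v)$. If $m\geq1$, the class $[S^m]$ is primitive. The effect is then the graded derivation, over the ring map $y_e\mapsto1$, that sends $y_e$ to $\ell_e(u_v)$ and the other generators to zero.

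In both cases $u$ is reduced, because $u_v$ and $u_{v'}$ are. Also, only monomials containing $\xi_e$ exactly once contribute to the multilinear part. Hence $\mu_r(u)$ is obtained by substituting $\mu_e(u_v)$ for $\xi_e$ in $\mu_r(u_{v'})$, with the Koszul sign. That sign is absorbed by moving the $\theta$'s of $\mu_e(u_v)$ to the front. The root is now $r$, so $\theta_j-\theta_e$ becomes $\theta_j-\theta_r$.
\end{proof}

\subsection{Relations}\label{sec:hom}
We first fix the signs. Let $\Gamma$ be a connected directed graph with edges $E$, vertices $V$, and all $O_v\neq\emptyset$. Let $\partial_0,\partial_1\colon\Z^E\to\Z^V$ be the source and target maps. Then
\[
K\coloneqq\ker\partial_0=\bigoplus_v\widetilde\Z^{O_v},\qquad H_1(\Gamma)=\ker(\partial_0-\partial_1).
\]
Choose a generator $\omega$ of $\det\widetilde\Z^V$, with lifts $\omega'$ along $\partial_0$ and $\omega''$ along $\partial_0-\partial_1$. For any edge $e_0$, the equation
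\begin{equation}\label{eq:kappa}
\lambda\wedge\theta_{e_0}\wedge\omega'=\kappa(\lambda)\wedge\omega''\quad\in\det\Z^E
\end{equation}
defines an isomorphism $\kappa\colon\det K\to\det H_1(\Gamma)$, independent of these choices.

\begin{lem}\label{lem:kappa}
The isomorphism $\kappa$ commutes with contraction of $e$, which acts on $K$ by $\theta_e\mapsto\theta_r$ and on $H_1$ by $\theta_e\mapsto0$.
\end{lem}
\begin{proof}
Take $\theta_v-\theta_{v'}$ as the last factor of $\omega$, with lifts $\theta_e-\theta_r$ and $\theta_e$. For $\alpha$ of degree $|E|-1$ we have
\[
\alpha\wedge(\theta_e-\theta_r)=\alpha|_{\theta_e=\theta_r}\wedge\theta_e,\qquad
\alpha\wedge\theta_e=\alpha|_{\theta_e=0}\wedge\theta_e.
\]
So \eqref{eq:kappa} for $\Gamma$ is \eqref{eq:kappa} for $\Gamma/e$, multiplied by $\theta_e$.
\end{proof}

Now let $\Gamma\subset M$ be an oriented trivalent graph, with orientation class $\eta\in\det H_1(\Gamma)$. Let $o$ be a choice of edge directions with all $O_v\neq\emptyset$. Order the vertices, which orients $\Pi$. Choose labels with $\mu(u_v)=\lambda_v\otimes\tau_v$, where $\tau_v$ is the tripod with the given cyclic order and $\kappa(\bigwedge_v\lambda_v)=\eta$. Reordering the vertices changes the orientation of $\Pi$ and the product $\bigwedge_v\lambda_v$ by the same sign.

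Contract the edges of a spanning tree $T$ one by one. By Lemma~\ref{lem:contract}, the resulting bundle over $\Pi$, restricted to $\nu\Gamma$, is pulled back from a class in $\pi_kB\Diffp(\nu\Gamma)$. This class is unique by Lemma~\ref{lem:H}, since $\nu\Gamma$ is the product of an interval and a handlebody. Its image in $\pi_{k-1}\Diffp(M)$ is \emph{Watanabe's class} $\wat(\Gamma,o)$. Proposition~\ref{prop:rose} and Lemmas~\ref{lem:contract} and~\ref{lem:kappa} give
\begin{equation}\label{eq:main}
\wat(\Gamma,o)=\rho_{\Gamma/T}\big(\kappa^{-1}(\eta)\otimes\tau_T\big)\qquad\text{for every spanning tree }T.
\end{equation}
Here $\tau_T$ is the tree obtained from $\Gamma$ by cutting all edges outside $T$, and $\kappa$ is that of the rose $\Gamma/T$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Denote the right-hand side of \eqref{eq:main} by $[\Gamma,T,o]$. It does not depend on the labels, the blocks, or the directions on $T$, and it depends on $\Gamma\to M$ only up to homotopy. It changes sign with the orientation. Since $\rho_{\Gamma/T}$ is additive, it satisfies IHX at every edge of $T$. Any directions outside $T$ extend to a permitted $o$: direct all of $T$ towards the source of one edge outside $T$.

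We claim that $[\Gamma,T,o]$ is unchanged when an edge $e\notin T$ is reversed. Suppose first that $e$ is not a loop. There is another edge $e'\notin T$, because $k+1\geq2$. Direct $T$ towards the source of $e'$. The two directions of $e$ then give permitted choices $o$ and $o'$ that differ only on $e$. Applying \eqref{eq:main} with a spanning tree containing $e$ shows that $\wat(\Gamma,o)=\wat(\Gamma,o')$.

If $e$ is a loop, the third edge at its vertex lies in $T$. The IHX relation at that edge expresses $[\Gamma,T,o]$ through two graphs in which $e$ is not a loop. The claim follows.

So $\wat(\Gamma)=\wat(\Gamma,o)$ is independent of $o$. Every edge that is not a loop lies in some spanning tree, so all IHX relations hold. For $k=1$ the classes commute, because any two graphs can be made disjoint.
\end{proof}

\section{Relation to parameterised surgery and graspers}\label{sec:ps}

We show that wheels generate, compute their classes, and then assemble Theorem~\ref{thm:A}.

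\subsection{Wheels}
The next argument is a version of the reduction of connected Jacobi diagrams to trees; compare~\cite{CT}.

\begin{lem}\label{lem:wheels}
The wheels $\Gamma_w(a;b_1,\dots,b_k)$ generate $\A_k(M)$.
\end{lem}
\begin{proof}
Every map $\Gamma_w\to M$ is homotopic to one of this form, and maps to $M$ are carried along by IHX moves. So we can ignore them.

We first find an embedded cycle $Z\subset\Gamma$ with connected complement. Choose $Z$ and a component $C$ of $\Gamma\smallsetminus Z$ so that $C$ has as many edges as possible. Suppose there is a second component $C'$. The graph $Z\cup C'$ has no univalent vertices and has a trivalent one, so its first Betti number is at least two. A vertex $p$ at which $C$ meets $Z$ is bivalent in $Z\cup C'$. Hence $Z\cup C'$ contains a cycle $Z'$ that misses $p$. The component of $\Gamma\smallsetminus Z'$ containing $C$ also contains an edge of $Z$ at $p$, which contradicts maximality.

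So $C=\Gamma\smallsetminus Z$ is connected. If it is a tree, then $\Gamma$ is a wheel. Otherwise take a shortest path from $Z$ to a cycle in $C$, say with $d$ edges, and apply IHX to its last edge. If $d\geq2$, then in both new graphs $C$ is still connected with the same Betti number, and $d$ is smaller. If $d=1$, then in both new graphs $Z$ runs through the new edge and the cycle of $C$ has been cut open. The complement of $Z$ is then connected with smaller Betti number. We conclude by induction on $(b_1(C),d)$.
\end{proof}

\subsection{Graspers}\label{sec:graspers}
A \emph{grasper of degree $k$} on $\nu c$ is an orientation-preserving embedding in $M\#S^1\times S^3$ of the ball $W$ of type $(\{0,\dots,k\},\emptyset)$. We require that it meets $\nu c$ exactly in the strands, and that these are positively directed segments of $\nu c$ around $p_0<\dots<p_k$. Its group element $h_j$ is the loop that goes through $W$ from $p_0$ to $p_j$ and returns backwards along $c$.

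Implanting the Brunnian class with $\ell_0=w$ gives a framed family $\rr_k(w;h_1,\dots,h_k)$. This is the construction of~\cite{Kos23}, with framings. By Lemma~\ref{lem:long} it does not matter which Brunnian model of the Whitehead product is used.

Deleting the strands from the grasper leaves a barbell $\B\subset M\smallsetminus\nu S$. The bundles defining the two sides of
\begin{equation}\label{eq:psbg}
\ps\circ\rr_k(w;h_1,\dots,h_k)=\bg(\B,w)
\end{equation}
are the same. For $k=1$ this observation is made in \cite[Sec.~6.2]{Kos24}.

\begin{prop}\label{prop:formula}
The cuffs of $\B$ form an unlink. For suitable meridians $y_0,\dots,y_k$, the path from $A_0$ to $A_j$ spells $h_j$ with $t$ replaced by $y_k\cdots y_0$. If $h_j=atb_j$ for all $j$, then
\[
\bg(\B,w)=\pm\wat\big(\Gamma_w(a;b_1,\dots,b_k)\big).
\]
\end{prop}
\begin{proof}
Write $\nu S=S\times\Delta$ for a 2-disc $\Delta$, and identify $c$ with $\partial\Delta$. The cuffs are $A_j=S\times\{p_j\}$. Join the $p_j$ by disjoint arcs in $\Delta$ to the gap in $\partial\Delta$ between $p_k$ and $p_0$. Multiply these arcs by $S$, and continue by parallel copies of a ball bounded by $S$. This gives disjoint balls $D_j$ bounded by the cuffs. Elements of $\pi_1M$ are represented by loops that miss them.

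In the plane of $\Delta$, draw $p_0,\dots,p_k$ from left to right on a horizontal line, with $\Delta$ below it. Let $\sigma_j$ be the path above the line from a basepoint near $p_0$ to $p_j$. It is parallel to $c$ and crosses none of the balls. Let $y_j$ follow $\sigma_j$, go clockwise round $p_j$, and return. It crosses only $D_j$, and does so once. The loop $t$ is homotopic to one that passes above all the $p_j$ and returns below them. Therefore $t=y_k\cdots y_0$. The path from $A_0$ to $A_j$ is $\sigma_0^{-1}h_j\sigma_j$, which proves the first two claims.

Now let $h_j=atb_j$. Form the block of a rose $R$ from the loops $y_j$, the arc $a^{-1}\sigma_0$ to $A_0$, and the arcs $b_j\sigma_j$ to the other $A_j$. The edges of $R$ represent $a^{-1},b_1,\dots,b_k$. By Lemma~\ref{lem:spine}, $\bg(\B,w)=\langle u\rangle$ with $\ell_0(u)=(y_k\cdots y_0)\cdot w$. By \eqref{eq:magnus},
\[
\mu_0(u)=\pm[\xi_k,[\dots,[\xi_0,w]\dots]],
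\]
where the sign accounts for the orientation of the meridians.

In this tree a path runs from the root through vertices $v_k,\dots,v_0$ to $w$, and the leaf $\xi_j$ is attached at $v_j$. Joining the root to $\xi_0$ closes the path into a circle. Joining $x_j$ to $\xi_j$ attaches the $j$th leaf of $w$ at $v_j$. So the tree is $\tau_T$ for a spanning tree $T$ of $\Gamma_w(a;b_1,\dots,b_k)$ with quotient $R$. Apply Proposition~\ref{prop:rose} and \eqref{eq:main}.
\end{proof}

\subsection{Families of Budney--Gabai barbells}

\begin{prop}\label{prop:family}
Let $k\geq2$, let $\B$ have $k+1$ cuffs, and let $w$ be a Lie monomial. There is a family of barbell diffeomorphisms $\beta_p$, $p\in S^{k-1}$, all with the same two cuffs, chosen among those of $\B$, such that $p\mapsto\beta_p\beta_{p_0}^{-1}$ represents $\pm\bg(\B,w)$.
\end{prop}
\begin{proof}
The tree $w$ has two leaves adjacent to a common vertex. By Lemma~\ref{lem:mu} we may renumber so that these are $0$ and $1$. Then $w=\pm[w',x_1]$ for a monomial $w'$ in $x_2,\dots,x_k$.

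In $W$, join strands $0$ and $1$ by a bar with a vertical segment near strands $2,\dots,k$. Replace this segment by the graph of $w'$. Thickening gives embeddings $\phi_p$, $p\in S^{k-1}$, of the filled barbell with two cuffs, which miss strands $2,\dots,k$. Let $f(p,q)$ be the image under $\phi_p$ of the graph of $x_1(q)$, for $q\in S^1$. The exteriors of $f(p,-)$ have a barbell diffeomorphism $\beta_p$ as monodromy.

Stack $f$ with the inverse of $f(p_0,-)$. The result is nullhomotopic on both factors of $S^{k-1}\times S^1$, and its longitude is the Samelson product $[w',x_1]$. Deleting strand $0$ or $1$ kills $x_1$, and deleting any other strand kills $w'$. So the family comes from a Brunnian class, which by Lemma~\ref{lem:long} is that of $\pm w$. Finally, stacking corresponds up to homotopy to composition in $\Diffp(N)$.
\end{proof}

A link of 2-spheres is \emph{ribbon} if it is obtained by tubing together the components of an unlink. Equivalently, its components are the outer boundaries of disjoint punctured balls $Q_j$, each with at least one puncture, whose inner boundaries together form an unlink.

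\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) follows from \eqref{eq:psbg} and Propositions~\ref{prop:formula} and~\ref{prop:family}.

For (2), let $G_a,\dots,G_e$ be the five subgroups. Theorem~\ref{thm:B} and Lemma~\ref{lem:wheels} give $G_b\subseteq G_a$. Part (1) gives $G_a\subseteq G_c$, and Proposition~\ref{prop:formula} with \eqref{eq:psbg} gives $G_c\subseteq G_d$.

Let $R$ be a rose. Every tree in $\T(O\sqcup I)$ is $\tau_T$ for the trivalent graph obtained by joining its leaves in pairs. By \eqref{eq:main} the image of $\rho_R$ therefore lies in $G_b$. Proposition~\ref{prop:unlink} now gives $G_d\subseteq G_b$.

Clearly $G_d\subseteq G_e$. If the cuffs form a ribbon link, push the arms off each $Q_j$ across an inner boundary sphere. This is a homotopy in the complement of the cuffs. Applying Lemma~\ref{lem:split} to each cuff in turn gives $G_e\subseteq G_d$.
\end{proof}

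\section{Examples}

\subsection{Degree one}
For $k=1$, Theorem~\ref{thm:A} says that the single simple grasper $\rr_1(atb)$ gives the theta graph whose edges represent $1,a,b$. We check that this is consistent with \eqref{eq:Kos}.

Let $h=atb$, and let $R$ be the rose with edges $a^{-1},b$. The grasper of $h$ has leading term $[\xi_1,[\xi_0,x_1]]$. The grasper of $h^{-1}=b^{-1}t^{-1}a^{-1}$ gives the same rose with the indices exchanged, and by Lemma~\ref{lem:root} its leading term is $-[\xi_0,[\xi_1,x_1]]$. The sum is
\[
[[\xi_1,\xi_0],x_1],
\]
which closes up to the theta graph with edges $1,a^{-1},b$. For $a=g_1g_2^{-1}$ and $b=g_2$, moving one vertex turns these into $g_2^{-1},g_1^{-1},1$. This recovers \eqref{eq:Kos}, up to the conventions for orienting $\Theta_{g_1,g_2}$.

\subsection{The 4-sphere}\label{sec:S4}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A tripod attached to a circle is $K_4$, so the first statement is Theorem~\ref{thm:A}(1) with $k=2$ and $a=b_1=b_2=1$. For $k=1$ and $M=S^4$ there is only one wheel, namely $\Theta$. Exchanging two of its edges reverses both cyclic orders and the orientation of $H_1$. So $2\wat(\Theta)=0$ by Theorem~\ref{thm:B}, as was known from \cite{BG,GH,Kos24}. The second statement now follows from Theorem~\ref{thm:A}(2).
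\end{proof}

\end{document}
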